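\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\SW}{\mathsf{SW}}

\begin{document}

\title{\bf On the Existence and Inefficiency of Forward Market Equilibria\\ in Leader-Follower Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Agarwal, and Wierman introduced a model of electricity markets in which $M$ leaders commit to production while $N$ capacity-constrained followers sell forward contracts. They found the symmetric equilibria, showed that there may be none, and bounded the loss from forward contracting when all firms have the same cost. This paper removes the symmetry and equal-cost restrictions and allows unequal capacities. We characterize all pure equilibrium outcomes and prove that a pure equilibrium always exists. We also determine, for every $M\ge1$ and $N\ge2$, the exact worst-case losses of production and welfare relative to Stackelberg competition. As $N$ grows, these fractions tend to $M/(M+1)^2$ and $M+1-\sqrt{M(M+2)}$. Thus forward contracting can destroy up to $2-\sqrt3\approx27\%$ of welfare, and never more.
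\end{abstract}

\section{Introduction}

A firm that has sold forward gains less from a high spot price, and so it produces more. Allaz and Vila~\cite{AV} showed that this makes a Cournot market more competitive. Their argument is influential in electricity, where much of the output is sold ahead of delivery. However, it leaves out two features of that industry: generators have limited capacities, and some must commit to production earlier than others.

Cai, Agarwal, and Wierman~\cite{CAW} built both features into a leader-follower model. Their main theorem lists the symmetric equilibria, and it has two notable consequences. For some demands the list is empty. For others, the forward market lowers welfare, because it pushes followers to capacity and lets the leaders withhold. Two questions remain. Does the market have an equilibrium when it has no symmetric one? And how much can forward contracting cost, over all equilibria and all parameters? This paper answers both.

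\subsection{Contributions of this paper}

First, we characterize every pure equilibrium outcome (Theorem~\ref{thm:all}). When followers produce, they divide into $n$ firms with spare capacity and $N-n$ firms at full capacity. The symmetric equilibria of~\cite{CAW} in this regime are the cases $n=0$ and $n=N$. The intermediate cases are new, and they occur even when followers are identical.

Second, we prove that a pure equilibrium exists for all parameters, and we construct one (Theorem~\ref{thm:exist}). The non-existence found in~\cite{CAW} is therefore due entirely to the symmetry requirement. Capacities may be arbitrary, but costs may not: existence can fail if followers are cheaper than leaders, or if their costs differ from one another (Proposition~\ref{prop:fail}).

Third, we compute the exact worst-case losses from forward contracting (Theorem~\ref{thm:loss}). The bounds in~\cite[Lemma~10]{CAW} concern symmetric equilibria with equal costs. With many followers, they give a welfare loss of $(M-1)^2/(M+1)^4$, which is at most $1/64$ and vanishes for a single leader. Over the whole model the corresponding loss is $M+1-\sqrt{M(M+2)}$. It has order $1/M$ rather than $1/M^2$, and it is largest for a single leader.

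\subsection{Related literature}

The closest work is~\cite{CAW}, which extends~\cite{CW}. Statement numbers and comparisons refer to its arXiv version. Besides the model, we take two ideas from it: a follower's choice of contract can be treated as a choice of production, and a non-concave profit can be maximized one concave branch at a time.

\subsubsection*{Forward markets.}
Su~\cite{Su} proved existence in the model of~\cite{AV} with unequal linear costs and no capacity limits. Murphy and Smeers~\cite{MS} and Adilov~\cite{Ad} made capacities endogenous and found that forward trading need not improve the outcome. The former also observed that capacity limits can destroy equilibria. We hold capacities fixed. Our description of a deviation as a move along a residual demand curve is standard in supply function competition~\cite{KM}.

\subsubsection*{Leader-follower competition.}
The Stackelberg benchmark comes from~\cite{SSM,Sh}. Ehrenmann~\cite{Eh} showed that identical leaders can have a continuum of asymmetric equilibria at a kink of the followers' response. Part (a) of Theorem~\ref{thm:all} is an instance of this phenomenon. Games with several leaders can lack equilibria~\cite{PF}, and existence results usually rely on extra structure such as a quasi-potential~\cite{KS}. Our proof is a direct construction. Finally, worst-case bounds for Cournot markets, e.g.,~\cite{TX}, compare an equilibrium with the social optimum. Following~\cite{CAW}, we instead compare the equilibria of two market designs.

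\section{Model}

The model is that of~\cite{CAW}, except that followers may have different capacities.

\subsection{Forward contracting}
There are two stages, a forward market and a spot market. If total production is $Q$, the spot price is $P(Q)=\alpha-\beta Q$, where $\beta>0$. Contracts are binding and observable. Firms have perfect foresight, so the forward price equals the spot price.

\subsection{Production lead times}
There are $M\ge1$ leaders with marginal cost $C<\alpha$, and $N\ge2$ followers with marginal cost $c\ge C$. In the first stage, leader $i$ chooses a production $x_i\ge0$, and simultaneously follower $j$ chooses a forward position $f_j\in\mathbb R$. In the second stage, follower $j$ chooses a production $y_j\in[0,k_j]$. We order the capacities as $k_1\ge\dots\ge k_N>0$, set $k_j=0$ for $j>N$, and write $K_\ell=\sum_{j\ge\ell}k_j$.

Let $X=\sum_ix_i$, $Y=\sum_jy_j$, and $Q=X+Y$. The normalized demands, cost gap, and margins are
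\[
\alpha_x=\frac{\alpha-C}{\beta},\quad \alpha_y=\frac{\alpha-c}{\beta},\quad \Delta=\frac{c-C}{\beta},\quad u=\frac{P(Q)-C}{\beta},\quad p=\frac{P(Q)-c}{\beta}.
\]
Thus $u=p+\Delta$ and
\begin{equation}\label{eq:clear}
\alpha_x=u+X+Y,\qquad \alpha_y=p+X+Y.
\end{equation}

\subsection{Competitive model}
In the spot market, follower $j$ maximizes $P(Q)(y_j-f_j)-cy_j$. This subgame has a unique Nash equilibrium (Proposition~\ref{prop:spot}). Anticipating it, leader $i$ earns $\beta ux_i$ and follower $j$ earns $\beta py_j$. A \emph{forward market equilibrium} is a pure Nash equilibrium $(\mathbf f,\mathbf x)$ of the first stage, and its \emph{outcome} is $(\mathbf x,\mathbf y)$. A \emph{Stackelberg equilibrium} is a pure Nash equilibrium among the leaders when $\mathbf f$ is fixed at $\mathbf 0$. We mark Stackelberg quantities with a subscript $S$. Neither definition imposes symmetry.

Social welfare is
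\begin{equation}\label{eq:sw}
\SW=\int_0^QP(w)\,dw-CX-cY=\frac\beta2\left(\alpha_x^2-u^2-2\Delta Y\right).
\end{equation}

\section{One Leader and Two Followers}

We first illustrate the results with the leading example of~\cite{CAW}: $M=1$, $N=2$, $\Delta=0$, and $k_1=k_2=k$. It has no symmetric equilibrium when $\frac{8}{4-\sqrt3}k<\alpha_x<4k$. Consider instead the profile
\[
f_1=0,\qquad f_2=k,\qquad x=2p,\qquad\text{where } p=\tfrac14(\alpha_x-k)\in(0,k).
\]
The spot productions are $y_1=p$ and $y_2=k$.

\subsection{Follower reaction}
Follower 2 stays at capacity at every positive margin. Follower 1 is therefore a monopolist on the residual demand $2p$, and producing $p$ is optimal for it. If follower 2 withholds enough to raise the margin by $t$, follower 1 expands by $\min(t,k-p)$. Follower 2's normalized profit is then the larger of $(p+t)(k-2t)$ and $p^2-t^2$. It cannot gain if and only if $p\ge k/2$.

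\subsection{Leader reaction}
While the margin is positive and follower 1 is below capacity, moving the margin by $t$ gives the leader $2(p^2-t^2)$. If the leader drives follower 1 to capacity, it gets $(p+t)(3p-k-t)$, whose maximum is $(4p-k)^2/4$. For $p\ge k/2$, it cannot gain if and only if $p\le(2+\sqrt2)k/4$.

\subsection{Forward market equilibrium}
Hence the profile is an equilibrium for $3k\le\alpha_x\le(3+\sqrt2)k$. By Corollary~\ref{cor:equal} below, the complete list of outcomes, up to relabeling, is
\[
\begin{array}{lll}
x=\frac38\alpha_x,& \mathbf y=(\frac14\alpha_x,\frac14\alpha_x),&\text{if }\alpha_x\le\frac{8}{4-\sqrt3}k\approx3.53k,\\[3pt]
x=\frac12(\alpha_x-k),& \mathbf y=(\frac14(\alpha_x-k),k),&\text{if }3k\le\alpha_x\le(3+\sqrt2)k\approx4.41k,\\[3pt]
x=\frac12\alpha_x-k,& \mathbf y=(k,k),&\text{if }4k\le\alpha_x.
\end{array}
\]
The middle line covers the entire gap between the other two.

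\subsection{Inefficiency of the forward market}
For $\alpha_x<(3+\sqrt3)k$, the Stackelberg margin is $\alpha_x/6$~\cite[Section~3.4]{CAW}. The last two lines above have larger margins when $\alpha_x>3k$. So for $\frac8{4-\sqrt3}k<\alpha_x<(3+\sqrt3)k$, \emph{every} forward market equilibrium has lower welfare than the Stackelberg equilibrium.

A cost gap makes the loss much larger. Take $\Delta=1$, $k=\frac12$, and $\alpha_x=4$. Without forward contracts, the leader produces $3$ and keeps the followers out. With them, there is an equilibrium in which the followers run at capacity and the leader produces only $\frac32$. Total production falls, and part of it moves to the expensive firms. The fraction of welfare lost is $13/60$, whereas the bound of~\cite{CAW} for equal costs is $2/35$.

\section{General Structural Results}

We now turn to arbitrary $M$, $N$, $\Delta$, and capacities. Section~\ref{sec:eq} describes the equilibria, Section~\ref{sec:ex} treats existence, and Section~\ref{sec:in} treats efficiency. The proofs for Section~\ref{sec:eq} are in Appendix~\ref{app:A}, and the others are in Appendix~\ref{app:B}.

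\subsection{Forward market equilibrium}\label{sec:eq}
For $u>0$ and integers $n\ge0$, define
\[
\bar x(u)=\min_{\tau\in\{1,\dots,N+1\}}\left(\sqrt{\tau u}+\sqrt{K_\tau}\right)^2,\qquad \gamma_n=\frac{\sqrt{n+1}-1}{\sqrt{n+1}+1}.
\]

\begin{theorem}\label{thm:all}
A pair $(\mathbf x,\mathbf y)$, with margins given by~\eqref{eq:clear}, is the outcome of a forward market equilibrium if and only if one of the following holds.
\begin{enumerate}[(a)]
\item \emph{Idle followers.} $\mathbf y=\mathbf 0$, $0<u\le\Delta$, and $u\le x_i\le\bar x(u)$ for all $i$.
\item \emph{Active followers.} $p>0$, and there is a set $I$ of $n\ge0$ followers such that
\begin{equation}\label{eq:local}
x_i=(n+1)u\ \text{ for all }i,\qquad y_j=np\ \text{ for }j\in I,\qquad y_j=k_j\le(n+1)p\ \text{ for }j\notin I,
\end{equation}
and
\begin{align}
\sum_{j\in J}(k_j-np)&\ge\left(\sqrt{n+1}-\sqrt{n+1-|J|}\right)^2u&&\text{for all }J\subseteq I,\label{eq:GL}\\
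\sum_{j\in J}(k_j-np)&\ge\left(\sqrt{n}-\sqrt{n-|J|}\right)^2p&&\text{for all }J\subsetneq I.\label{eq:GF}
\end{align}
\end{enumerate}
Outcome (a) is supported by $f_j=-p$ for all $j$. Outcome (b) is supported by $f_j=(n-1)p$ for $j\in I$ and $f_j=k_j+\Delta$ for $j\notin I$.
\end{theorem}

Conditions~\eqref{eq:GL} and~\eqref{eq:GF} say that no leader, and no follower in $I$, gains by driving the followers in $J$ to capacity. For each size of $J$, only the smallest capacities in $I$ need to be checked. The position of a follower that produces $0$ or $k_j$ is not unique, and Proposition~\ref{prop:br} determines exactly which positions work. In the setting of~\cite{CAW}, the theorem takes the following form.

\begin{corollary}\label{cor:equal}
Suppose $k_j=k$ for all $j\le N$. Then $\bar x(u)=\min\{(N+1)u,(\sqrt u+\sqrt{Nk})^2\}$. For $0\le n\le N$, there is an outcome of type (b) with $|I|=n$ if and only if
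\[
p_n:=\frac{\alpha_y-M(n+1)\Delta-(N-n)k}{n^2+1+M(n+1)}
\]
is positive and satisfies
\[
p_n\ge\frac{k}{n+1}\ \text{ (if $n<N$)},\qquad p_n\le\frac{k-\gamma_n\Delta}{n+\gamma_n}\ \text{ (if $n>0$)}.
\]
This outcome has $p=p_n$ and is unique up to relabeling the followers.
\end{corollary}

The cases $n=N$ and $n=0$ recover the interior and full-capacity outcomes of~\cite[Theorem~1]{CAW}, with the same demand thresholds.

\subsection{Existence of equilibria}\label{sec:ex}
For $1\le\ell\le N+1$, define the thresholds
\[
A_\ell=\left(M+\ell-1+\frac2\ell\right)k_\ell+K_{\ell+1}+M\ell\Delta.
\]

\begin{theorem}\label{thm:exist}
A forward market equilibrium always exists. Specifically:
\begin{enumerate}
\item If $\alpha_y\le A_\ell$ for all $\ell$, there is one of type (a), with $x_i=\max\{\alpha_x/(M+1),\,\alpha_y/M\}$.
\item Otherwise, let $n+1$ be the least $\ell$ such that $\alpha_y>A_\ell$. There is one of type (b), with $I=\{1,\dots,n\}$.
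\end{enumerate}
\end{theorem}

The construction places as many followers at capacity as are willing to stay there. The difficulty is to rule out large deviations. We show that the failure of all configurations with fewer than $n$ unconstrained followers forces enough spare capacity for~\eqref{eq:GL} and~\eqref{eq:GF} to hold. One might hope for existence under arbitrary costs as well, but this is false.

\begin{proposition}\label{prop:fail}
A forward market equilibrium can fail to exist if $c<C$, even with equal capacities. It can also fail to exist if followers have two different marginal costs, both larger than $C$.
\end{proposition}

\subsection{Inefficiency of the forward market}\label{sec:in}
Fix $M$ and $N$, and let
\[
\Lambda_Q(M,N)=\sup\left(1-\frac{Q}{Q_S}\right),\qquad \Lambda_W(M,N)=\sup\left(1-\frac{\SW}{\SW_S}\right).
\]
The suprema range over all demands, all costs $c\ge C$, all capacities, and all pairs of a forward market equilibrium and a Stackelberg equilibrium of the same instance.

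\begin{theorem}\label{thm:loss}
Let $s_*=1/\min\{M+1,\sqrt{N+1}\}$ and $L=M+N+1$. Then
\begin{align*}
\Lambda_Q(M,N)&=\frac1{M+1}\left(1-s_*^2-\frac{(1-s_*)^2}{M}\right),\\
\Lambda_W(M,N)&=\max_{0\le v\le MN}\varphi(v),\qquad\text{where }\varphi(v)=\frac{v^2+2(N+1)Lv}{L^2(v+M)(v+M+2)}.
\end{align*}
Both suprema are attained with equal capacities and symmetric equilibria.
\end{theorem}

\begin{corollary}\label{cor:loss}
For all $M$ and $N$,
\[
\Lambda_Q(M,N)\le\frac{M}{(M+1)^2}\le\frac14,\qquad \Lambda_W(M,N)\le M+1-\sqrt{M(M+2)}\le2-\sqrt3.
\]
The bound $M/(M+1)^2$ is attained when $N\ge M^2+2M$. The bound $M+1-\sqrt{M(M+2)}$ is the limit of $\Lambda_W(M,N)$ as $N\to\infty$.
\end{corollary}

The following table compares these values with the equal-cost bounds of~\cite[Lemma~10]{CAW}, rewritten as fractional losses.
\begin{center}
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{Production loss}&\multicolumn{2}{c}{Welfare loss}\\
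$(M,N)$&\cite{CAW}&$\Lambda_Q$&\cite{CAW}&$\Lambda_W$\\\hline
$(1,2)$&0.146&0.244&0.057&0.217\\
$(1,\infty)$&0&0.250&0&0.268\\
$(2,\infty)$&0.111&0.222&0.012&0.172\\
$(3,\infty)$&0.125&0.188&0.016&0.127
\end{tabular}
\end{center}
In the worst cases, Stackelberg leaders hold the price at the followers' cost. Forward contracts let the followers commit to entering, and the leaders respond by withholding.

\section{Conclusion}
The leader-follower forward market always has a pure equilibrium, although identical followers may have to play different roles in it. Forward contracting can cost up to a quarter of production and up to $2-\sqrt3$ of welfare, and these constants are sharp.

Our results are limited to pure strategies and to linear, deterministic demand. Also, as in~\cite{CAW}, the losses compare the worst forward market equilibrium with the best Stackelberg equilibrium. In our extremal instances the Stackelberg outcome is itself a second forward market outcome. We have not determined the largest loss that persists when the best forward market equilibrium is selected.

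\appendix

\section{Closed-Form Solutions for All Equilibria}\label{app:A}

Write $[z]_0^k=\min\{k,\max\{0,z\}\}$. In Sections~\ref{app:spot} and~\ref{app:react} only, we allow follower $j$ an arbitrary cost $c_j$, with margin $p_j=(P(Q)-c_j)/\beta$. This generality is needed for Proposition~\ref{prop:fail}.

\subsection{Spot Market Analyses}\label{app:spot}

\begin{proposition}\label{prop:spot}
For every $(\mathbf f,\mathbf x)$, the spot market has a unique Nash equilibrium. It is characterized by $y_j=[p_j+f_j]_0^{k_j}$ for all $j$.
\end{proposition}
\begin{proof}
Follower $j$'s spot profit is strictly concave in $y_j$, with derivative $\beta(p_j+f_j-y_j)$. So the stated equations are necessary and sufficient. After substituting them, $u+X+Y$ is a continuous, strictly increasing function of $u$ with range $\mathbb R$. It equals $\alpha_x$ exactly once.
\end{proof}

\subsection{Reaction Analyses}\label{app:react}

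Fix a profile and a firm, which may be a leader or a follower. Let $m$ be its margin and $q$ its production. Leaders have infinite capacity. Define
\[
R(t)=\sum_j\left([p_j+t+f_j]_0^{k_j}-y_j\right),
\]
where the sum is over all followers other than the firm itself. Note that $0\le R(t)/t\le N$ for $t\ne0$.

\begin{proposition}\label{prop:br}
If $m\le0$, the firm is playing a best response if and only if $q=0$. If $m>0$, it is playing a best response if and only if
\begin{align}
q&\le(m+t)\left(1+R(t)/t\right)&&\text{for all }t>0,\tag{U}\label{U}\\
q&\ge(m+t)\left(1+R(t)/t\right)&&\text{for all }t\in(-m,0)\text{ with }q-t-R(t)\text{ at most its capacity}.\tag{D}\label{D}
\end{align}
\end{proposition}
\begin{proof}
Suppose the firm deviates and all margins change by $t$. By Proposition~\ref{prop:spot} and~\eqref{eq:clear}, its production becomes $q'=q-t-R(t)$, which is a strictly decreasing bijection of $t\in\mathbb R$. Conversely, every feasible $q'$ can be reached: a leader chooses it directly, and a follower takes the position $q'-(m+t)$. The normalized gain is
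\[
(m+t)q'-mq=t\left[q-(m+t)(1+R(t)/t)\right].
\]
Let $m>0$. Deviations with $t\le-m$ earn no profit. Values $t>0$ with $q'<0$ satisfy~\eqref{U} automatically. This gives the second claim.

Let $m\le0$. If $q=0$, any positive production has a negative margin. If $q>0$, the firm gains by producing nothing when $m<0$, and by producing slightly less when $m=0$.
\end{proof}

\begin{lemma}\label{lem:slack}
Suppose $m>0$ and $R(t)=\sum_{j\in E}\min(t,g_j)$ for $t>0$, where $g_j\ge0$. Then~\eqref{U} holds if and only if
\[
\sqrt q\le\sqrt{(|E|+1-|J|)\,m}+\sqrt{\textstyle\sum_{j\in J}g_j}\qquad\text{for all }J\subseteq E.
\]
\end{lemma}
\begin{proof}
We have $1+R(t)/t=\min_{J\subseteq E}\big(|E|+1-|J|+\sum_{j\in J}g_j/t\big)$. Now use the identity $\inf_{t>0}(m+t)(\tau+G/t)=(\sqrt{\tau m}+\sqrt G)^2$ for $\tau>0$ and $G\ge0$.
\end{proof}

\begin{lemma}\label{lem:local}
Consider a forward market equilibrium in which $p_j>0$ for all $j$. Let $I=\{j:y_j<k_j\}$ and $n=|I|$. Then $y_j=np_j$ for $j\in I$, $k_j\le(n+1)p_j$ for $j\notin I$, and $x_i=(n+1)\max\{u,0\}$ for all $i$.
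\end{lemma}
\begin{proof}
Letting $t\uparrow0$ in~\eqref{D} shows that a firm below capacity with $m>0$ has $q\ge m$. Hence $0<y_j<k_j$ for $j\in I$. Fix a firm with $m>0$, and let $n'$ count the members of $I$ other than that firm. Then $R(t)/t=n'$ for small $t>0$, and $R(t)/t\ge n'$ for small $t<0$. So~\eqref{U} gives $q\le(n'+1)m$, and~\eqref{D} gives the reverse inequality if the firm is below capacity. Leaders with $u\le0$ produce nothing, by Proposition~\ref{prop:br}.
\end{proof}

\subsection{Forward Market Equilibrium}

We return to a common follower cost $c\ge C$. In both markets, every equilibrium has $u>0$. Otherwise $p\le u\le0$, nobody produces, and~\eqref{eq:clear} gives $u=\alpha_x>0$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Case (a): $p\le0$.} By Proposition~\ref{prop:br}, the followers are playing best responses exactly when $\mathbf y=\mathbf0$, that is, when $p+f_j\le0$ for all $j$. A leader then has $R(t)=0$ for $t<0$, so~\eqref{D} is equivalent to $x_i\ge u$. For $t>0$, it has $R(t)\le\sum_j\min(t,k_j)$, with equality when $f_j=-p$ for all $j$. The least total capacity of $N+1-\tau$ followers is $K_\tau$. So by Lemma~\ref{lem:slack}, \eqref{U} implies $x_i\le\bar x(u)$, and the two are equivalent when $f_j=-p$ for all $j$.

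\emph{Case (b): $p>0$, necessity.} Lemma~\ref{lem:local} gives~\eqref{eq:local}. Put $g_j=k_j-np>0$ for $j\in I$. For $t>0$, a leader has $R(t)=\sum_{j\in I}\min(t,g_j)$. By Lemma~\ref{lem:slack}, its condition~\eqref{U} is equivalent to~\eqref{eq:GL}. For a follower $l\in I$, the same lemma applies with $E=I\setminus\{l\}$. Taken over all $l\in I$, these conditions are equivalent to~\eqref{eq:GF}.

\emph{Case (b), sufficiency.} Applying~\eqref{eq:GL} to singletons gives $np<k_j$ for $j\in I$. Hence the stated positions induce the stated productions. As just shown, \eqref{U} holds for the leaders and the followers in $I$. A follower $j\notin I$ has the same $R(t)$ as a leader for $t>0$. Since $p\le u$,
\[
(p+t)(1+R(t)/t)\ge\frac pu(u+t)(1+R(t)/t)\ge(n+1)p\ge k_j,
\]
so~\eqref{U} holds for it too. Its condition~\eqref{D} is vacuous.

Finally, for $-u<t<0$, the followers outside $I$ stay at capacity, because $p+t+f_j=k_j+u+t$. A leader or a follower in $I$ has $m\le u$. With $n'$ as in the proof of Lemma~\ref{lem:local}, it therefore has $R(t)/t\le n'$ on $(-m,0)$ and $q=(n'+1)m$. This gives~\eqref{D}.
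\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
The function $\tau\mapsto\sqrt{\tau u}+\sqrt{(N+1-\tau)k}$ is concave, so its minimum is at an endpoint. Substituting~\eqref{eq:local} into~\eqref{eq:clear} gives $p=p_n$. For $1\le r\le n$,
\begin{equation}\label{eq:gamma}
\left(\sqrt{n+1}-\sqrt{n+1-r}\right)^2=r\,\frac{\sqrt{n+1}-\sqrt{n+1-r}}{\sqrt{n+1}+\sqrt{n+1-r}}\le r\gamma_n,
\end{equation}
with equality at $r=n$. So for $n>0$, \eqref{eq:GL} is equivalent to $k-np\ge\gamma_n(p+\Delta)$. This implies~\eqref{eq:GF}, by~\eqref{eq:gamma} with $n-1$ in place of $n$ and the inequality $\gamma_{n-1}\le\gamma_n$.
\end{proof}

\section{Proofs of Structural Results}\label{app:B}

\subsection{Proof of Theorem~\ref{thm:exist}}

Both parts rest on the following inequality for sequences.

\begin{lemma}\label{lem:seq}
Let $z>1$ and $\Delta\ge0$. Let $h_1\ge h_2\ge\dots\ge0$ be eventually zero, and put $H_\ell=\sum_{j\ge\ell}h_j$. Suppose that
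\begin{equation}\label{eq:seq}
(\ell+2/\ell)h_\ell+H_{\ell+1}\ge(z^2-\ell)\Delta
\end{equation}
holds either (i) for all integers $\ell\ge1$, or (ii) for all integers $\ell\ge z$, where $z^2$ is an integer and $z^2\ge3$. Then $H_\tau\ge(z-\sqrt\tau)^2\Delta$ for all integers $1\le\tau<z^2$.
\end{lemma}
\begin{proof}
Whenever $\ell\ge\tau$ satisfies~\eqref{eq:seq}, monotonicity gives
\begin{equation}\label{eq:core}
H_\tau\ge(\ell+1-\tau)h_\ell+H_{\ell+1}\ge\frac{\ell+1-\tau}{\ell+2/\ell}\,(z^2-\ell)\Delta,
\end{equation}
because the fraction is at most $1$. Take $\ell=\lfloor z\sqrt\tau\rfloor\ge\tau$. If $\ell\ge2$ and $\ell$ satisfies~\eqref{eq:seq}, then
\[
H_\tau\ge\left(1-\frac\tau{\ell+1}\right)(z^2-\ell)\Delta\ge\left(1-\frac{\sqrt\tau}z\right)(z^2-z\sqrt\tau)\Delta=(z-\sqrt\tau)^2\Delta.
\]
Under (i), this leaves only $\ell=1$, that is, $\tau=1$ and $z<2$. Then~\eqref{eq:core} gives $H_1\ge\frac13(z^2-1)\Delta\ge(z-1)^2\Delta$.

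Under (ii), we have $2\le\lceil z\rceil\le\sqrt2\,z$. Indeed, $z^2\ge3$ if $\lceil z\rceil=2$, $z^2\ge5$ if $\lceil z\rceil=3$, and $z>\frac34\lceil z\rceil$ otherwise. So for $\tau\ge2$ the choice above has $\ell\ge\lceil z\rceil$, and we are done. For $\tau=1$, use~\eqref{eq:core} with $\ell=\lceil z\rceil$ instead. We need $\ell^2(z^2-\ell)\ge(\ell^2+2)(z-1)^2$, or equivalently
\[
\ell^2(2z-1-\ell)-2(z-1)^2\ge0.
\]
The left side is increasing in $z$ for $z\le\ell$, so it suffices to check a lower bound on $z$. For $\ell=2$ and $z=\sqrt3$, it equals $12\sqrt3-20>0$. For $\ell=3$ and $z=\sqrt5$, it equals $22\sqrt5-48>0$. For $\ell\ge4$ and $z=\ell-1$, it equals $\ell^2(\ell-3)-2(\ell-2)^2>0$.
\end{proof}

Write $w_\ell=M+\ell-1+2/\ell$, and note that $w_\ell\le M(\ell+2/\ell)$.

\paragraph{Part 1.} If $\alpha_x\le(M+1)\Delta$, the stated production is $x_i=\alpha_x/(M+1)=u\le\Delta$, and Theorem~\ref{thm:all}(a) applies. Otherwise it is $x=\alpha_y/M>\Delta$, and $u=\Delta$. Since $\alpha_y\le A_{N+1}=M(N+1)\Delta$, we have $\Delta>0$. Dividing $\alpha_y\le A_\ell$ by $M$ gives
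\[
x\le(\ell+2/\ell)k_\ell+K_{\ell+1}+\ell\Delta
\]
for $\ell\le N+1$, and the case $\ell=N+1$ implies the same for larger $\ell$. Apply Lemma~\ref{lem:seq}(i) with $h_j=k_j$ and $z^2=x/\Delta$. It gives $\sqrt x\le\sqrt{\tau\Delta}+\sqrt{K_\tau}$ for $\tau<z^2$, and this is trivial for $\tau\ge z^2$. Hence $x\le\bar x(\Delta)$, as required.

\paragraph{Part 2.} We define the candidate, derive lower bounds on its spare capacities, and then verify the conditions of Theorem~\ref{thm:all}(b).

\emph{Step 1.} With $I=\{1,\dots,n\}$ and the productions in~\eqref{eq:local}, equation~\eqref{eq:clear} reads
\begin{equation}\label{eq:pn}
\alpha_y=(n^2+1)p+M(n+1)(p+\Delta)+K_{n+1}.
\end{equation}
Let $p$ solve it. The right side is increasing in $p$ and equals $A_{n+1}$ at $p=k_{n+1}/(n+1)$. Hence $(n+1)p>k_{n+1}\ge0$, so $p>0$ and~\eqref{eq:local} holds. If $n=0$, there is nothing more to check.

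\emph{Step 2.} Let $n\ge1$, $z=\sqrt{n+1}$, and $\gamma=\gamma_n$. Put $h_j=k_j-(n+\gamma)p$ for $j\le n$ and $h_j=0$ for $j>n$, and let $H_\ell=\sum_{j\ge\ell}h_j$. By minimality, $\alpha_y\le A_\ell$ for $1\le\ell\le n$. Substituting~\eqref{eq:pn} and $k_j=(n+\gamma)p+h_j$ turns this into
\begin{equation}\label{eq:key}
w_\ell h_\ell+H_{\ell+1}\ge M(n+1-\ell)\Delta+b_\ell\,p,
\end{equation}
where
\begin{align*}
b_\ell&=n^2+1+M(n+1)-(n+\gamma)(M+n-1+2/\ell)\\
&=(1-\gamma)(M+n-1)+2-\frac{2(n+\gamma)}\ell\ \ge\ 2z-\frac{2(n+\gamma)}{\ell}.
\end{align*}
The last step uses $M\ge1$ and $(1-\gamma)n=2(z-1)$. Since $n+\gamma<z^2$, we have $b_\ell\ge0$ for $\ell\ge z$. This includes $\ell=n$ when $n\ge2$. When $n=1$, we have $b_1\ge6\sqrt2-8>0$. In either case, \eqref{eq:key} with $\ell=n$ gives $h_n\ge0$. So the whole sequence $(h_j)$ is nonnegative and nonincreasing.

\emph{Step 3.} Dividing~\eqref{eq:key} by $M$ now gives~\eqref{eq:seq} for each $\ell\le n$ with $b_\ell\ge0$. For $\ell>n$, \eqref{eq:seq} is trivial. Thus Lemma~\ref{lem:seq} applies, under (i) if $n=1$ and under (ii) if $n\ge2$. Let $J\subseteq I$ have size $r\ge1$, and put $\tau=n+1-r$. By the lemma and~\eqref{eq:gamma},
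\[
\sum_{j\in J}(k_j-np)\ge r\gamma p+H_\tau\ge(z-\sqrt\tau)^2(p+\Delta),
\]
which is~\eqref{eq:GL}. If $r<n$, the sum is also at least $r\gamma_{n-1}p\ge(\sqrt n-\sqrt{n-r})^2p$, which is~\eqref{eq:GF}. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

Take $\beta=1$, and suppose in each example that an equilibrium exists.

\paragraph{Cheaper followers.} Let $M=10$, $N=2$, $k_1=k_2=100$, $C-c=47$, and $\alpha_y=235$. If $p\le0$, nobody produces, contradicting~\eqref{eq:clear}. So Lemma~\ref{lem:local} applies, with $u=p-47$. If $n=0$, then $p+Y\ge300$. If $n=1$, then $p\ge50$, so $p+X+Y\ge50+60+150$. Both contradict~\eqref{eq:clear}. If $n=2$, then $5p+30\max\{p-47,0\}=235$, so $p=47$ and $y_j=94$. A follower that raises the margin by $t=20$ produces $94-20-6=68$. It earns $67\cdot68>47\cdot94$, a contradiction.

\paragraph{Two follower costs.} Let $M=1$ and $\alpha_x=13000$. There are $20$ small followers with cost $C+90$ and capacity $415$, and $20$ large followers with cost $C+99$ and capacity $13000$.

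If $u\le99$, the large followers produce nothing, and $x\le41\max\{u,0\}$ by Proposition~\ref{prop:br}. Then $u+x+Y\le42\cdot99+8300<\alpha_x$, which is impossible. So $u>99$ and Lemma~\ref{lem:local} applies. By~\eqref{eq:clear}, no large follower is at capacity. Hence $20\le n\le40$ and
\[
13000=(n+2)u+20n(u-99)+(n-20)n(u-90)+415(40-n).
\]
If $n\le39$, some small follower is at capacity, so $u\ge90+415/(n+1)$. The right side is then at least $16780-90n+830/(n+1)>13000$. Therefore $n=40$, which gives $u=100$ and $x=4100$. Each small follower has spare capacity $15$. If the leader raises the margin by $t=40$, it produces $4100-40-20\cdot15-20\cdot40=2960$. It earns $140\cdot2960>100\cdot4100$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:loss}}

The proof has five steps. Step 1 collects facts about the two equilibria. Step 2 bounds the production loss. Steps 3 and 4 bound the welfare loss for $M\ge2$ and $M=1$, respectively. Step 5 shows that the bounds are attained. Scaling $\alpha_x$, $\Delta$, the capacities, and all actions by a common positive factor preserves equilibria and fractional losses, and we use this freely.

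\paragraph{Step 1: Preliminaries.} If $p_S<0$, a Stackelberg leader has $R(t)=0$ for small $t>0$. Then~\eqref{U} gives $x_{S,i}\le u_S$, and so $\alpha_x\le(M+1)u_S$. Thus in all cases
\[
u_S\ge\min\{\Delta,\alpha_x/(M+1)\}.
\]
Every forward market equilibrium has $x_i\ge u$, so $u\le\alpha_x/(M+1)$. One of type (a) therefore has $u\le u_S$ and $Y=0$, and by~\eqref{eq:clear} and~\eqref{eq:sw} it causes no loss.

From now on, consider one of type (b), and put $\sigma=n+1$. Then $\alpha_x/(M+1)\ge u>\Delta$, so $u_S\ge\Delta$ and $y_{S,j}=\min\{p_S,k_j\}$. A Stackelberg leader has $R(t)=\sum_j\min(t,k_j-y_{S,j})$ for $t>0$. Let $B=\sum_{j\notin I}(k_j-y_{S,j})$. Lemma~\ref{lem:slack}, applied with $J$ empty and with $J$ the complement of $I$, bounds each $x_{S,i}$ and hence their average:
\begin{equation}\label{eq:stack}
X_S/M\le(N+1)u_S,\qquad \sqrt{X_S/M}\le\sqrt{\sigma u_S}+\sqrt B.
\end{equation}
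Both welfares are positive, and $\SW_S\le\frac\beta2(\alpha_x^2-\Delta^2)$. Therefore
\begin{equation}\label{eq:crude}
1-\frac{\SW}{\SW_S}\le\frac{u^2-\Delta^2+2\Delta Y}{\alpha_x^2-\Delta^2}.
\end{equation}

Let $\varphi_*=\max_{[0,MN]}\varphi$. We have $2M\le MN$ and
\[
\varphi(2M)=\frac{4}{3(3M+2)}\left(1-\frac ML+\frac M{L^2}\right).
\]
This is increasing in $L\ge M+3$, so
\begin{equation}\label{eq:ref}
\varphi_*\ge\frac{4(4M+9)}{3(3M+2)(M+3)^2}\ge
\begin{cases}13/60,&\text{if }M=1,\\ (M+1)^{-2},&\text{if }M\ge2.\end{cases}
\end{equation}
The second case is equivalent to $7M^3+8M^2-29M-18\ge0$.

\paragraph{Step 2: Production.} Since $Q_S-Q=u-u_S$, we may assume $u>u_S$. For $j\in I$, we then have $y_j=np\ge p_S\ge y_{S,j}$. Hence $Y-Y_S\ge B$. Define $s>0$ by $s^2X_S=M\sigma u_S$. Comparing~\eqref{eq:clear} in the two markets gives
\[
0<(1+M\sigma)(u-u_S)=X_S-M\sigma u_S-(Y-Y_S)\le X_S(1-s^2)-B.
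\]
In particular $s<1$. By~\eqref{eq:stack}, $s\ge1/\sqrt{N+1}$ and $B\ge X_S(1-s)^2/M$. Writing $\psi(s)=1-s^2-(1-s)^2/M$, we obtain
\[
Q_S-Q\le\frac{X_S\,\psi(s)}{1+M\sigma}\le\frac{Q_S\,\psi(s_*)}{M+1}.
\]
The last step holds because $\psi$ is concave with its maximum at $1/(M+1)$.

\paragraph{Step 3: Welfare when $M\ge2$.} If $\Delta=0$, the right side of~\eqref{eq:crude} is $u^2/\alpha_x^2\le(M+1)^{-2}\le\varphi_*$. Otherwise, scale so that $\Delta=1$, and put $v=\alpha_x-M-1>0$. The right side of~\eqref{eq:crude} becomes
\[
\frac{p^2+2(p+Y)}{(v+M)(v+M+2)}.
\]
By~\eqref{eq:clear} and~\eqref{eq:local},
\[
v\ge p+Y+M\sigma p,\qquad p+Y\le(N+1)\sigma p.
\]
Together these give $p+Y\le(N+1)v/L$. So if $p\le v/L$, the loss is at most $\varphi(v)$.

If $p>v/L$, use $p+Y\le v-Mp$, which also gives $p\le v/(M+1)$. The numerator is at most $p^2+2(v-Mp)$. This is convex in $p$, so it suffices to check the two endpoints. At $p=v/L$, the ratio is $\varphi(v)$. At $p=v/(M+1)$, it is
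\[
\frac{\alpha_x^2/(M+1)^2-1}{\alpha_x^2-1}\le(M+1)^{-2}\le\varphi_*.
\]

It remains to show that $\varphi(v)\le\varphi_*$ for $v>MN$. The derivative $\varphi'(v)$ has the sign of
\[
M(M+2)\big(v+(N+1)L\big)-N(L+1)v^2,
\]
which has exactly one positive root. At $v=MN$, this expression is nonpositive if and only if
\[
(M+2)\,\frac{(2N+1)M+(N+1)^2}{N^2}\le MN(M+N+2).
\]
The left side decreases in $N$ and the right side increases. At $N=2$, the inequality reads $3M^2+13M\ge18$, which holds for $M\ge2$. So $\varphi$ is nonincreasing on $[MN,\infty)$.

\paragraph{Step 4: Welfare when $M=1$.} First suppose $\sigma\ge2$, so that $Y\le\alpha_x-3u$. The numerator in~\eqref{eq:crude} is at most $u^2-\Delta^2+2\Delta(\alpha_x-3u)$, which is convex in $u\in[\Delta,\alpha_x/3]$. At $u=\alpha_x/3$, the ratio is at most $1/9$. At $u=\Delta$, it is at most $1/5$, because $\alpha_x^2-10\alpha_x\Delta+29\Delta^2\ge0$. Both values are below $13/60\le\varphi_*$.

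Now suppose $\sigma=1$, so that $y_j=k_j\le p$ for all $j$. If $u_S\ge u$, then $Y_S=Y$ and there is no loss. Otherwise, scale so that $u_S=1$, and note that $\Delta\le1$. Write $X_S=z^2$ with $z>0$, and put $v=z^2-1$. By~\eqref{eq:clear},
\[
B=Y-Y_S=v-2(u-1).
\]
Since $B\ge0$, we have $z>1$. Each term of $B$ is at most $p-p_S=u-1$, so $B\le N(u-1)$. By~\eqref{eq:stack}, $v\le N$ and $B\ge(z-1)^2$. As $L=N+2$, the two bounds on $B$ give
\[
1+v/L\le u\le z.
\]
By~\eqref{eq:sw},
\begin{align*}
\tfrac2\beta(\SW_S-\SW)&=u^2-1+2\Delta B\le u^2-1+2v-4(u-1),\\
\tfrac2\beta\SW_S&=(1+z^2+Y_S)^2-1-2\Delta Y_S\ge(v+1)(v+3).
\end{align*}
The first bound is convex in $u$, so we again check the endpoints. At $u=1+v/L$, the ratio of the two bounds is $\varphi(v)\le\varphi_*$. At $u=z$, it is
\[
\frac{(z-1)(3z-1)}{z^2(z^2+2)}.
\]
This is less than $13/60$. Indeed, with $e=z-2\ge-1$,
\begin{align*}
13z^2(z^2+2)-60(z-1)(3z-1)&=12+40e+158e^2+104e^3+13e^4\\
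&\ge12+40e+54e^2>0.
\end{align*}
By~\eqref{eq:ref}, the loss is at most $\varphi_*$.

\paragraph{Step 5: Tightness.} Take $\Delta=1$ and a common capacity $k$. An outcome of type (a) with $u=1$ is supported by $\mathbf f=\mathbf0$, so it is also a Stackelberg outcome. By Theorem~\ref{thm:all} and Corollary~\ref{cor:equal}, the following two statements hold.
\begin{itemize}
\item If $x=\alpha_y/M$ satisfies $1\le x\le\min\{N+1,(1+\sqrt{Nk})^2\}$, there is a symmetric Stackelberg equilibrium with $u_S=1$ and $Y_S=0$.
\item If $p_0=(\alpha_y-M-Nk)/(M+1)\ge k$, there is a symmetric forward market equilibrium with $u=1+p_0$ and $Y=Nk$.
\end{itemize}

For production, let $z=1/s_*$, $\alpha_y=Mz^2$, and $k=(z-1)^2/N$. The first condition holds because $1<z^2\le N+1$ and $1+\sqrt{Nk}=z$. The second holds because $z-1\le N$ and
\[
p_0=(z-1)\,\frac{(M-1)z+M+1}{M+1}\ge z-1\ge k.
\]
The loss is $p_0/(Mz^2)=\psi(s_*)/(M+1)$.

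For welfare, let $v\in(0,MN]$ maximize $\varphi$, and take $\alpha_y=M+v$ and $k=v/L$. Then $p_0=k$ and $x=1+v/M\le N+1$. Since $k\le MN/L<N$,
\[
x-1=Lk/M\le(N+2)k\le Nk+2\sqrt{Nk}.
\]
So both conditions hold. By~\eqref{eq:sw}, the loss is
\[
\frac{k^2+2(N+1)k}{(v+M)(v+M+2)}=\varphi(v).
\]
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:loss}}

The maximum of $\psi$ is $\psi(1/(M+1))=M/(M+1)$, and $s_*=1/(M+1)$ when $N\ge M^2+2M$. This gives the claims about $\Lambda_Q$.

For $0\le v\le MN$, we have $v^2/L^2\le2Mv/L$. Since $N+1=L-M$,
\[
\varphi(v)\le\frac{2v}{(v+M)(v+M+2)}\le\frac1{M+1+\sqrt{M(M+2)}}=M+1-\sqrt{M(M+2)}.
\]
The second inequality is an equality at $v=\sqrt{M(M+2)}\le MN$. For this $v$, the first becomes an equality in the limit $N\to\infty$. Finally, both bounds are decreasing in $M\ge1$. \qed

\end{document}
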